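\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{con}{Conjecture}[section]
\newtheorem*{mr}{Main Result}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Pic}{Pic}

\title[The correlator formula for quantum sheaf cohomology]{A Short Proof of the Correlator Formula for Quantum Sheaf Cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the McOrist--Melnikov summation formula for the correlators of quantum sheaf cohomology, which Lu established for small deformations of the tangent bundle of a nef-Fano smooth projective toric variety. We expand the sum in a Laurent series and identify the coefficients by Stokes' theorem. The proof covers every locally free deformation of the Euler sequence. If the sum is restricted to the solutions near the origin, it also covers every smooth projective toric variety.
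\end{abstract}

\maketitle

\section{Introduction}

Witten's gauged linear sigma model \cite{Wi} attaches to a toric variety $V$ a family of generating series, called correlators. In the $(2,2)$ theory their coefficients are intersection numbers on toric compactifications of spaces of rational curves \cite{Ba93,MP}. The Toric Residue Mirror Conjecture \cite{BM} expresses series of this kind in closed form. It was proved by Szenes and Vergne \cite{SV} and by Borisov \cite{Bo}; see \cite{Ka,On} for extensions.

In the $(0,2)$ theory the tangent bundle is replaced by a bundle $\E$ obtained by deforming the Euler sequence, and intersection numbers are replaced by cup products of classes in $H^1(\E^\vee)$. Following \cite{KS}, Donagi, Guffin, Katz and Sharpe \cite{DGKS} defined these correlators and found the relations that they satisfy. A computation on the Coulomb branch had led McOrist and Melnikov \cite{MM} to predict their values.

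\begin{con}\label{conj}
For $f\in\Sym^*H^1(V,\E^\vee)$,
\begin{equation}\label{formula}
\langle f\rangle^{quantum}=\sum_{\{u\,|\,v(u)=q\}}\frac{f}{\prod_c Q_c}\;\frac{\prod_{j} v_j}{\det_{j,k}(\partial v_j/\partial u_k)} .
\end{equation}
\end{con}

The polynomials $Q_c$ and the map $v$ are read off from the sequence defining $\E$; see Section \ref{prelim}.

Lu \cite{Lu} proved (\ref{formula}), on an open set of $q$, when $V$ is smooth, projective and nef-Fano (that is, $-K_V$ is nef) and $\E$ is close to $T_V$. His proof perturbs that of \cite{SV}. It writes the correlators as integrals over a union of tori indexed by flags, obtains the properness of $v$ from a count of solutions by mixed volumes, and passes to the sum (\ref{formula}) through a chain of homologous cycles. The last step rests on the central theorem of \cite{SV}, which computes the homology class of a fibre of $\log|v|$ by tropical degeneration.

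We start instead from the right hand side of (\ref{formula}). An elementary inequality shows that $v$ is proper over a Reinhardt domain. The sum therefore has a Laurent expansion there, whose coefficients are integrals over the fibres of $\log|v|$. We never compute the homology class of these fibres. We need only that the integrals vanish on the Stanley--Reisner ideal, and their value on one element. Both come from a single homotopy, which moves $|Q_c|$ to $1$ whenever $Q_c$ is absent from the denominator. No result of \cite{Lu} or \cite{SV} is used, and the homotopy does not require $\E$ to be close to $T_V$.

Several ideas are borrowed. The use of the fibres of $\log|v|$ is due to Szenes and Vergne, who also showed in the $(2,2)$ case that the relevant fibres lie near the origin. Recognizing a correlator by its kernel is the strategy of \cite[\S3]{Lu}. Our integral plays the role of the Jeffrey--Kirwan--Grothendieck residue proposed on physical grounds in \cite{CGJS}.

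The paper is arranged as follows.

Section \ref{prelim} fixes notation and recalls the definition of the correlators from \cite{DGKS}.

In Section \ref{integral} we show that one integral computes the correlators of all the moduli spaces.

In Section \ref{summation} we state the Main Result and deduce it from this integral formula. We end with an example showing what goes wrong in (\ref{formula}) when $V$ is not nef-Fano.

\section{Preliminaries}\label{prelim}

\subsection{The basic setting}
Let $V$ be a smooth projective toric variety of dimension $n$ and Picard number $r$. Its fan has $N=n+r$ rays. The ray $i$ gives a divisor $D_i$, a Cox coordinate $x_i$ and a class $\alpha_i\in\Pic V\subset W=H^2(V,\C)$. Let $C$ be the set of distinct classes $\alpha_i$, and let $n_c$ be the number of rays of class $c$. For $\beta\in H_2(V,\mathbb Z)$ put $d_c^\beta=\langle c,\beta\rangle$, and call $\beta$ \emph{effective} if it lies in the Mori cone.

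A \emph{primitive collection} $P$ is a minimal set of rays not contained in a cone. We write $[P]\subset C$ for the set of its classes. We use three standard facts; see \cite{Ba91} and \cite[Chapter 6]{CLS}.

\begin{enumerate}
\item[(T1)] The primitive relation of $P$ is an effective class $\beta_P\ne0$ with $D_i\cdot\beta_P=1$ for $i\in P$ and $D_i\cdot\beta_P\le0$ for $i\notin P$.
\item[(T2)] Some class $\gamma$ has $d_c^\gamma>0$ for all $c$. (Take the $(n-1)$-st power of an ample class.)
\item[(T3)] The classes of the rays outside a maximal cone form a basis of $\Pic V$, in which nef classes have non-negative coordinates. Hence $\beta$ is effective if $D_i\cdot\beta\geq0$ for these rays.
\end{enumerate}

Fix a maximal cone $\tau$, and let $c_1,\dots,c_r$ be the basis in (T3). The dual basis $\beta_1,\dots,\beta_r$ consists of effective classes. We view $\Sym^*W$ as the ring of polynomials on $W^\vee$, with coordinates $u_j=c_j(u)$, and put $d\mu=du_1\wedge\dots\wedge du_r$.

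\subsection{The polymology and the classical correlators}
A \emph{deformed Euler sequence} is an exact sequence
\begin{equation}\label{euler}
0\to\E^\vee\to Z=\bigoplus_i\OO(-D_i)\xrightarrow{E}\OO\otimes W\to0 .
\end{equation}
The component $E_i(x,u)$ has degree $\alpha_i$ in $x$ and is linear in $u\in W^\vee$. The tangent bundle corresponds to $E_i^0=x_i\alpha_i(u)$. At $x=0$ the matrix $(\partial E_i/\partial x_{i'})$ is block diagonal, with one block for each $c\in C$. Let $Q_c\in\Sym^{n_c}W$ be the determinant of this block, and put
\[
Q=\prod_{c\in C}Q_c,\qquad Q_P=\prod_{c\in[P]}Q_c .
\]
By \cite[\S3]{DGKS}, $W\cong H^1(V,\E^\vee)$, and the cup product presents the \emph{polymology} of $\E$ as
\[
\bigoplus_k H^k(V,\wedge^k\E^\vee)\cong\Sym^*W/(Q_P\mid P\text{ primitive}).
\]
This ring has finite dimension, so \emph{the origin is the only common zero of the $Q_P$}. Each $P$ has a ray outside $\tau$, so the origin is also the only common zero of $Q_{c_1},\dots,Q_{c_r}$. In particular none of these $r$ polynomials is zero. Since $\tau$ can be chosen to omit any given ray, no $Q_c$ is zero.

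Taking determinants in (\ref{euler}) gives $\wedge^n\E^\vee\cong\det Z\cong K_V$. The \emph{classical correlator} $\langle f\rangle$ is the integral over $V$ of the degree $n$ part of $f\in\Sym^*W$. The constant in the integral is fixed once, independently of $E$, so that $E^0$ gives the usual intersection numbers.

\subsection{The quantum correlators}
Put $h^0(d)=\max(d+1,0)$ and $h^1(d)=\max(-d-1,0)$, and let
\[
G_\beta=\prod_cQ_c^{h^0(d_c^\beta)},\qquad F_\beta=\prod_cQ_c^{h^1(d_c^\beta)} .
\]
Each $\beta$ has a toric moduli space $\M_\beta$ with an induced bundle, and a linear functional $\langle\,\cdot\,\rangle_\beta$ on $\Sym^*W$. For $\beta=0$ these are $V$, $\E$ and $\langle\,\cdot\,\rangle$. The following is what we need from the construction in \cite[\S4]{DGKS}.

\begin{enumerate}
\item[(Q1)] $\M_\beta$ is empty exactly when some $P$ has $d_c^\beta<0$ for all $c\in[P]$. In that case $\langle\,\cdot\,\rangle_\beta=0$. By (T3), this includes all non-effective $\beta$.
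\item[(Q2)] If all $d_c^\beta\ge0$, the polymology of $\M_\beta$ is the quotient of $\Sym^*W$ by the elements $\prod_{c\in[P]}Q_c^{d_c^\beta+1}$. Its part of degree $\dim\M_\beta=\deg G_\beta-r$ is a line, and $\langle\,\cdot\,\rangle_\beta$ factors through the projection to this line.
\item[(Q3)] The lines for different $\beta$ are identified by the exchange rates $G_{\beta'}/G_\beta$. Thus if $\M_\beta\neq\emptyset$ and $d_c^{\beta'}\ge\max(d_c^\beta,0)$ for all $c$, then $\langle f\rangle_\beta=\langle fG_{\beta'}/G_\beta\rangle_{\beta'}$.
\end{enumerate}

For $q\in T=(\C^*)^r$ let $q^\beta=\prod_jq_j^{\langle c_j,\beta\rangle}$. The \emph{quantum correlator} is the series
\[
\langle f\rangle^{quantum}=\sum_\beta\langle fF_\beta\rangle_\beta\,q^\beta .
\]

Finally, let $U=\{u\in W^\vee\mid Q(u)\neq0\}$, and define $v=(v_1,\dots,v_r):U\to T$ by $v_j=\prod_cQ_c^{d_c^{\beta_j}}$. Then $v^\beta=\prod_cQ_c^{d_c^\beta}$ for all $\beta$. Since $h^0(d)-h^1(d)=d+1$,
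\begin{equation}\label{fermi}
\frac{F_\beta}{G_\beta}=\frac{v^{-\beta}}{Q}.
\end{equation}

\section{An integral formula for the correlators}\label{integral}

In this section $V$ need not be nef-Fano.

\subsection{The integral formula}
Choose a Hermitian norm on $W^\vee$ whose open unit ball $\B$ is so small that $|Q_c|\le1$ on $\overline\B$ for all $c$. As the $Q_P$ have no common zero on the unit sphere,
\begin{equation}\label{eps}
\epsilon=\min_{\|u\|=1}\ \max_P|Q_P(u)|
\end{equation}
lies in $(0,1]$. Define $\Log:T\to H^2(V,\mathbb R)$ by $\Log q=-\sum_j\log|q_j|\,c_j$, and set
\begin{align*}
\K&=\{\xi\in H^2(V,\mathbb R)\mid\langle\xi,\beta\rangle>-\log\epsilon\text{ for all effective }\beta\ne0\},\\
\Omega&=\Log^{-1}(\K)=\{q\in T\mid |q^\beta|<\epsilon\text{ for all effective }\beta\neq0\}.
\end{align*}
It suffices to impose these inequalities on finitely many generators of the semigroup of effective classes. So $\K$ is open and convex, and it contains the large multiples of an ample class. Hence $\Omega$ is a non-empty connected Reinhardt domain.

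Fix a complex-valued smooth $r$-form $\theta$ with compact support in $\K$, scaled so that the top-degree form
\[
\nu=d\log q_1\wedge\dots\wedge d\log q_r\wedge\Log^*\theta
\]
has integral $1$ over $\Omega$. For $\phi\in\Sym^*W[Q^{-1}]$ define
\begin{equation}\label{res}
\Res\phi=\int_{\B\cap U}\phi\,d\mu\wedge(\Log v)^*\theta .
\end{equation}
The integrand has compact support by Lemma \ref{compact} below.

\begin{thm}\label{intformula}
For all $\beta\in H_2(V,\mathbb Z)$ and $f\in\Sym^*W$,
\[
\langle f\rangle_\beta=\Res(f/G_\beta).
\]
\end{thm}

\subsection{Preparatory results}
Given a subset $S\subset C$, define continuous functions on $[0,1]\times\overline\B$ by
\[
m_c(s,u)=\begin{cases}|Q_c(u)|,&c\in S,\\ \sqrt{s+(1-s)|Q_c(u)|^2},&c\notin S.\end{cases}
\]
They satisfy $|Q_c|\le m_c\le1$. On the open subset where all the $m_c$ are positive we have the smooth map
\[
L(s,u)=-\sum_{c\in C}\log m_c(s,u)\;c\ \in H^2(V,\mathbb R).
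\]
It is a homotopy from $\Log v$, at $s=0$, to $L_S=-\sum_{c\in S}\log|Q_c|\,c$, at $s=1$.

\begin{lem}\label{compact}
If $A\subset\K$ is compact, then $L^{-1}(A)$ is compact and contains no point with $\|u\|=1$.
\end{lem}

\begin{proof}
With $\gamma$ as in (T2), $\langle L,\gamma\rangle=\sum_cd_c^\gamma(-\log m_c)$ is a sum of non-negative terms, and it is bounded on $L^{-1}(A)$. So there is a $\delta>0$ such that $L^{-1}(A)$ is a closed subset of the compact set where all $m_c\ge\delta$.

If $\|u\|=1$, choose $P$ with $|Q_P(u)|\geq\epsilon$. By (T1),
\begin{equation}\label{key}
\langle L(s,u),\beta_P\rangle\le-\sum_{c\in[P]}\log m_c\le-\log|Q_P(u)|\le-\log\epsilon .
\end{equation}
Hence $L(s,u)\notin\K$.
\end{proof}

\begin{lem}\label{switch}
If $\phi\in\Sym^*W[Q_c^{-1}\mid c\in S]$, then
\[
\Res\phi=\int_{\B}\phi\,d\mu\wedge L_S^*\theta .
\]
\end{lem}

\begin{proof}
On the domain of $L$ we have $Q_c\ne0$ for $c\in S$, so $\phi\,d\mu\wedge L^*\theta$ is a smooth form there. It is closed, because $\phi\,d\mu$ and $\theta$ are. By Lemma \ref{compact} it extends by zero to a smooth closed form with compact support in $[0,1]\times\B$. By Stokes' theorem its integrals over $s=0$ and $s=1$ agree.
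\end{proof}

We apply this twice. Let
\[
e=\det_{j,k}\Big(\frac{\partial Q_{c_j}}{\partial u_k}\Big)\prod_{c\ne c_1,\dots,c_r}Q_c\ \in\Sym^nW .
\]

\begin{lem}\label{values}
{\rm(a)} $\Res\phi=0$ if $\phi$ is homogeneous of degree other than $-r$.

{\rm(b)} $\Res\phi=0$ if $\phi\in\Sym^*W[Q_c^{-1}\mid c\notin[P]]$ for some primitive collection $P$.

{\rm(c)} $\Res(e/Q)=n_{c_1}\cdots n_{c_r}$.
\end{lem}

\begin{proof}
(a) The rotation $u\mapsto\lambda u$, $|\lambda|=1$, preserves $\B$ and $\Log v$, and it multiplies $\phi\,d\mu$ by $\lambda^{\deg\phi+r}$.

(b) Take $S=C\setminus[P]$ in Lemma \ref{switch}. By (T1), $\langle L_S,\beta_P\rangle\le0$ on $\B$. So $L_S$ misses $\K$, and $L_S^*\theta=0$.

(c) Take $S=\{c_1,\dots,c_r\}$ and $w=(Q_{c_1},\dots,Q_{c_r}):W^\vee\to\C^r$. Then $L_S=\Log w$, and Lemma \ref{switch} gives $\Res(e/Q)=\int_\B w^*\nu$. Every $[P]$ meets $S$, so (\ref{eps}) gives $\max_j|Q_{c_j}|\ge\epsilon$ on the unit sphere, and hence outside $\B$ by homogeneity. But $|q_j|<\epsilon$ on $\Omega$, since $\beta_j$ is effective. Thus $w^{-1}(\Omega)\subset\B$, and the integral is the degree of $w$. As $w^{-1}(0)=\{0\}$, this degree is $n_{c_1}\cdots n_{c_r}$ by B\'ezout's theorem.
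\end{proof}

\subsection{The normalization}
Lemma \ref{values} already implies Theorem \ref{intformula} up to one non-zero factor, independent of $f$ and $\beta$. Such a factor amounts to a choice of isomorphism $\wedge^n\E^\vee\cong K_V$, and the argument by kernels in \cite[\S3.3]{Lu} leaves the same freedom. The next lemma serves only to show that the factor is $1$ for the isomorphism given by (\ref{euler}). The integral $I$ in its proof is Cox's toric residue \cite{Cox} on $V\times\mathbb P^{r-1}$, written with a Cauchy--Fantappi\`e form.

\begin{lem}\label{norm}
$\langle e\rangle=n_{c_1}\cdots n_{c_r}$.
\end{lem}

\begin{proof}
For $E=E^0$ we have $e=n_{c_1}\cdots n_{c_r}\prod_{i\in\tau}\alpha_i$, and the last product is the class of a point. So we must show that $\langle e\rangle$ does not depend on $E$. Write $\doteq$ for equality up to a non-zero constant independent of $E$.

Let $Y=V\times\mathbb P^{r-1}$, with homogeneous coordinates $u_k$ on the second factor. The $E_i$ define a surjection $Z(-1)\to\OO_Y$, whose kernel $\mathcal G$ has rank $N-1=\dim Y$. Let $\eta$ be a smooth section of $Z(-1)$ mapping to $1$. Then $\db\eta$ represents the extension class in $H^1(Y,\mathcal G)$, and wedging with $\eta$ is the natural isomorphism $\det\mathcal G\to\det(Z(-1))=K_Y(-n)$. Therefore
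\[
I=\int_Ye\;\eta\wedge(\db\eta)^{N-1}
\]
is independent of $\eta$. We make two choices of $\eta$.

First choose smooth sections $p_k$ of $Z$ on $V$ with $E(p_k)=c_k$. Then $\db p_k$ represents $c_k\in H^1(V,\E^\vee)$, and wedging with $p_1\wedge\dots\wedge p_r$ is the isomorphism $\wedge^n\E^\vee\to\det Z$. Put $\zeta_k=\bar u_k/\sum_l|u_l|^2$ and $\eta=\sum_k\zeta_kp_k$. Counting form degrees along the two factors of $Y$ gives
\[
\eta\wedge(\db\eta)^{N-1}\doteq\omega\wedge p_1\wedge\dots\wedge p_r\wedge\Big(\sum_k\zeta_k\db p_k\Big)^n .
\]
Here $\omega=\sum_k(-1)^k\zeta_k\bigwedge_{l\ne k}\db\zeta_l$ has values in $\OO(-r)=K_{\mathbb P^{r-1}}$, and is a multiple of the Fubini--Study volume form. Monomials $u^a$ of degree $n$ are orthogonal for this volume, with squared norms proportional to $a_1!\cdots a_r!$. So $\int_{\mathbb P^{r-1}}e(u)(\sum_k\zeta_ky_k)^n\omega\doteq e(y)$ for commuting variables $y_k$. Taking $y_k=\db p_k$ gives $I\doteq\langle e\rangle$.

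Next let $\{\rho_i\}$ be a partition of unity on $Y$, with $\rho_i$ supported where $E_i\ne0$, and take $\eta=(\rho_i/E_i)_i$. Since $\sum\rho_i=1$, we get
\[
\eta\wedge(\db\eta)^{N-1}\doteq\db\rho_1\wedge\dots\wedge\db\rho_{N-1}\big/(E_1\cdots E_N).
\]
Let $\Gamma\subset\C^N\times W^\vee$ be the product of a level set of the moment map for $V$ and a sphere. It is a compact principal $(S^1)^{r+1}$-bundle over $Y$. The isomorphism $\det(Z(-1))=K_Y(-n)$ is obtained by contracting $dx\wedge d\mu$ with the generators of this action, where $dx=dx_1\wedge\dots\wedge dx_N$. So integration along the fibres gives
\begin{equation}\label{toricres}
\langle e\rangle\doteq\int_\Gamma\frac{e\,dx\wedge d\mu}{E_1\cdots E_N}\wedge\chi,\qquad\chi=d\rho_1\wedge\dots\wedge d\rho_{N-1}.
\end{equation}
The same $\rho_i$ serve for all nearby $E$. Thus $\langle e\rangle$ is holomorphic on the set of surjective $E$, which is Zariski open in a vector space and so is connected. It remains to see that $\langle e\rangle$ is constant near $E^0$.

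The determinant $\det(\partial E_i/\partial x_{i'})$ has degree $0\in\Pic V$. It is therefore independent of $x$, and equal to $Q$. Hence
\[
\frac{e\,dx\wedge d\mu}{E_1\cdots E_N}=\bigwedge_{i=1}^Nd\log E_i\wedge\bigwedge_{j=1}^rd\log Q_{c_j}.
\]
Take the $\rho_i$ adapted to $E^0$. The closed form $\chi$ is supported where all $E_i^0=x_i\alpha_i(u)$ are non-zero. For $E$ near $E^0$, the ratios $E_i/E_i^0$ and $Q_{c_j}/u_j^{n_{c_j}}$ are close to $1$ near this support, so they have logarithms there. The displayed form then differs from its value at $E^0$ by an exact form, and (\ref{toricres}) is unchanged by Stokes' theorem.
\end{proof}

\subsection{Proof of Theorem \ref{intformula}}
If $\M_\beta$ is empty, then by (Q1) there is a $P$ with $h^0(d_c^\beta)=0$ for all $c\in[P]$. Both sides vanish, by (Q1) and Lemma \ref{values}(b).

Suppose next that all $d_c^\beta\geq0$. By Lemma \ref{values}(a) and (b), the functional $f\mapsto\Res(f/G_\beta)$ factors through the line in (Q2), as does $\langle\,\cdot\,\rangle_\beta$. On $f=eG_\beta/Q$ the two functionals take the values $\Res(e/Q)$ and, by (Q3), $\langle e\rangle$. These values are equal and non-zero, by Lemmas \ref{values}(c) and \ref{norm}. So the functionals coincide.

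For any other $\beta$, let $\beta'$ be a large multiple of $\gamma$. By (Q3) and the previous case,
\[
\langle f\rangle_\beta=\langle fG_{\beta'}/G_\beta\rangle_{\beta'}=\Res(f/G_\beta).
\]
This proves the theorem.\qed

\section{The summation formula}\label{summation}

\subsection{The Main Result}
Let $\Delta\subset T$ be the Zariski closure of the set of critical values of $v:U\to T$. By generic smoothness, $\Delta\neq T$. Put
\[
J=\det_{j,k}\Big(\frac{\partial\log v_j}{\partial u_k}\Big),
\]
so that the summand in (\ref{formula}) is $f/(QJ)$.

\begin{mr}
Let $V$ be a smooth projective toric variety, let $\E$ be given by any deformed Euler sequence {\rm(\ref{euler})}, and let $f\in\Sym^*W$. The series $\langle f\rangle^{quantum}$ converges absolutely on $\Omega$, and for $q$ in the non-empty open set $\Omega\setminus\Delta$,
\begin{equation}\label{main}
\langle f\rangle^{quantum}=\sum_{\{u\in\B\cap U\,|\,v(u)=q\}}\frac{f(u)}{Q(u)J(u)} .
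\end{equation}
If $V$ is nef-Fano, then for $q\in\Omega$ every solution of $v(u)=q$ lies in $\B$. Hence {\rm(\ref{formula})} holds on $\Omega\setminus\Delta$.
\end{mr}

\textbf{Remarks:}

(a) The Main Result of \cite{Lu} is the last assertion, for $E$ near $E^0$ and $f$ a product of elements of $W$. There $v_j$ is written $\tilde v_j$, and $q$ is parametrized by $q^\beta=\prod_iz_i^{D_i\cdot\beta}$. The map $z\mapsto q$ is onto, so the formula holds on a non-empty open set of $z$.

(b) The choice of basis does not matter. Replacing $\beta_1,\dots,\beta_r$ by any basis of $H_2(V,\mathbb Z)$, and the $u_k$ by the dual coordinates, multiplies $J$ by $(\pm1)^2$.

\subsection{A Laurent expansion}
For $\phi\in\Sym^*W[Q^{-1}]$ and $q\in\Omega\setminus\Delta$, put
\[
\Tr_\phi(q)=\sum_{\{u\in\B\cap U\,|\,v(u)=q\}}\frac{\phi(u)}{J(u)} .
\]
This is the coefficient of the trace of the form $\phi\,d\mu$ under $v$. That traces under finite maps are holomorphic is classical \cite{Gr}, and we include the argument.

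\begin{lem}\label{laurent}
The sum $\Tr_\phi$ is finite and extends holomorphically to $\Omega$, where
\[
\Tr_\phi(q)=\sum_{\beta\in H_2(V,\mathbb Z)}\Res(\phi\,v^{-\beta})\,q^\beta .
\]
\end{lem}

\begin{proof}
Let $X=\B\cap v^{-1}(\Omega)$. By Lemma \ref{compact} at $s=0$, the map $v:X\to\Omega$ is proper. Its fibres are compact analytic subsets of $\C^r$, so they are finite. In particular $X\cap v^{-1}(\Delta)$ has measure zero. Over the connected set $\Omega\setminus\Delta$ the map is an unramified covering, say with $m$ sheets, and $\Tr_\phi$ is holomorphic there.

Haar measure on $T$ pulls back to $|J|^2$ times Lebesgue measure. So for compact $A\subset\Omega$ the Cauchy--Schwarz inequality gives
\[
\int_{A\setminus\Delta}|\Tr_\phi|^2\le m\int_{X\cap v^{-1}(A)}|\phi|^2<\infty .
\]
Proper analytic subsets are removable for locally square integrable holomorphic functions. Thus $\Tr_\phi$ is holomorphic on the Reinhardt domain $\Omega$, and it is the sum of an absolutely convergent Laurent series there.

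The form $\nu$ has compact support, is invariant under $(S^1)^r$, and has integral $1$. So the coefficient of $q^\beta$ is
\[
\int_\Omega q^{-\beta}\Tr_\phi\,\nu=\int_X\frac{\phi\,v^{-\beta}}{J}\,v^*\nu=\Res(\phi\,v^{-\beta}),
\]
where the last step uses $v^*\nu=J\,d\mu\wedge(\Log v)^*\theta$.
\end{proof}

\subsection{The proof of the Main Result}
Apply Lemma \ref{laurent} to $\phi=f/Q$. By (\ref{fermi}) and Theorem \ref{intformula}, the coefficient of $q^\beta$ in $\Tr_{f/Q}$ is
\[
\Res(fv^{-\beta}/Q)=\Res(fF_\beta/G_\beta)=\langle fF_\beta\rangle_\beta .
\]
This proves the convergence and (\ref{main}).

Now let $-K_V$ be nef, and let $u\in U$ with $\|u\|\ge1$. By (\ref{key}) at $s=0$, some $P$ has $|v^{\beta_P}(u/\|u\|)|\ge\epsilon$. The function $v^{\beta_P}$ is homogeneous of degree
\[
\sum_cn_cd_c^{\beta_P}=-K_V\cdot\beta_P\ge0 .
\]
Hence $|v^{\beta_P}(u)|\ge\epsilon$, and $v(u)\notin\Omega$.\qed

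\medskip
\textbf{Remark:} Without the nef-Fano hypothesis, the restriction to $\B$ in (\ref{main}) cannot be dropped. Take the tangent bundle of the Hirzebruch surface $\mathbb F_3$, whose rays have classes $u_1,u_1,u_2,u_2-3u_1$. Then $QJ=u_1(3u_1+4u_2)$. The solutions of $v(u)=q$ correspond, through $y=u_2/u_1$, to the five roots of $p(y)=q_1^2q_2(y-3)^5-y$. For $f=u_1^2$ the sum over all of them is
\[
\sum_{p(y)=0}\frac1{4y+3}=-\frac{p'(-3/4)}{4\,p(-3/4)}=\frac13 ,
\]
whereas $\langle f\rangle^{quantum}$ has constant term $\langle u_1^2\rangle=0$. The discrepancy comes from one solution far from the origin. Separate contributions from such Coulomb vacua are familiar in physics \cite{MeP}.

\end{document}
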